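\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\vv}{\mathbf v}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\ea}{\mathfrak a}
\newcommand{\eb}{\mathfrak b}
\newcommand{\Y}{\mathcal Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\pos}{\mathsf p}
\newcommand{\vel}{\mathsf v}
\newcommand{\wt}{\widetilde}
\newcommand{\hZ}{\widehat Z}
\allowdisplaybreaks

\title{A characterization of independence for Busemann increments\\ in exactly solvable KPZ lattice models}
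\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Busemann functions supply the stationary initial conditions on which the coupling method for Kardar--Parisi--Zhang (KPZ) models is built. Shen proved that Busemann increments along a down-right path are independent when their directions are suitably ordered. For the corner growth model and the inverse-gamma polymer, we determine exactly which collections of nearest-neighbor Busemann increments are independent. The collections may carry many directions on each edge and need not lie on a down-right path. They are independent if and only if any two increments from different collections satisfy Shen's ordering condition. The proof uses a queueing representation of all directions in terms of one direction and its dual weights. As an application, we show that the point-to-line inverse-gamma polymer of length $2N$ ends at distance $k$ from the diagonal with annealed probability of order $N^{-2/3}e^{-\Theta(k^3/N^2)}$, for all $0\le k\le N$. This removes the logarithmic factor from Shen's small deviation bound and gives the matching lower bound.
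\end{abstract}

\section{Introduction}

Many random growth processes with different microscopic rules are expected to have the same large-scale fluctuations. The prediction goes back to Kardar, Parisi and Zhang \cite{KPZ}, and the resulting \textit{KPZ universality class} should contain planar percolation models, directed polymers and driven particle systems. Most of what is rigorously known concerns a few \textit{exactly solvable models}, in which a special choice of weights makes computation possible.

One way to study these models is the \textit{coupling method}, which compares the growth of interest with a stationary growth in the same environment. It gives the KPZ exponents \cite{BCS,CG,Sep12} and tail bounds of optimal order \cite{EJS} by probabilistic arguments. The stationary growths are produced, all at once, by the \textit{Busemann functions}. An argument often needs several of them simultaneously, and it then matters which of their increments are independent.

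Shen \cite{Shen} found a sufficient condition. With it he bounded, up to a logarithmic factor, the probability that a point-to-line polymer ends near the diagonal. In this paper we give a necessary and sufficient condition for independence of arbitrary collections of nearest-neighbor increments. We also find the order of the endpoint probability at every lattice point.

\section{Main results}

We treat one zero-temperature and one positive-temperature lattice model. In both, $\mu>0$ is fixed and the weights $\{\omega_\z\}_{\z\in\Z^2}$ are i.i.d.\ with law $\nu_\mu$, where the family $\{\nu_\theta\}_{\theta>0}$ depends on the model. We write $\x=(x_1,x_2)$ and $\one=\e_1+\e_2$, and $\le$ is the coordinatewise order.

\subsection{The corner growth model}

In the \textit{corner growth model} (CGM), $\nu_\theta$ is the exponential distribution with rate $\theta$. For $\x\le\y$, the last-passage value is
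$$G_{\x,\y}=\max_{\gamma}\sum_{\z\in\gamma}\omega_\z,$$
where $\gamma$ ranges over up-right paths from $\x$ to $\y$. Directions are indexed by $\rho\in(0,\mu)$ through $\boldsymbol\xi[\rho]=((\mu-\rho)^2,\rho^2)$.

\subsection{The inverse-gamma polymer}

In the \textit{inverse-gamma polymer} we use logarithmic weights, so that $\nu_\theta(dt)=\Gamma(\theta)^{-1}e^{-\theta t-e^{-t}}dt$ is the law of the logarithm of an inverse-gamma variable with shape $\theta$. The partition function and free energy are
$$Z_{\x,\y}=\sum_\gamma\prod_{\z\in\gamma}e^{\omega_\z},\qquad G_{\x,\y}=\log Z_{\x,\y},$$
with $Z_{\x,\y}=0$ unless $\x\le\y$. The quenched measure $Q_{\x,\y}$ gives each path a probability proportional to its term in this sum. Here $\boldsymbol\xi[\rho]=(\Psi_1(\rho),\Psi_1(\mu-\rho))$, where $\Psi_1=(\log\Gamma)''$. In both models a larger $\rho$ means a steeper direction.

\subsection{Busemann function}

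For fixed $\rho$, the Busemann function is the almost sure limit
$$B^\rho_{\x,\y}=\lim_{n\to\infty}\big(G_{\x,\vv_n}-G_{\y,\vv_n}\big),$$
where $\vv_n$ tends to infinity in the direction $\boldsymbol\xi[\rho]$ \cite{GRSY,Sep18}.

The joint law of several directions on a horizontal line was found by Fan and Sepp\"al\"ainen \cite{FS} for the CGM and by Bates, Fan and Sepp\"al\"ainen \cite{BFS} for the polymer. Shen \cite{Shen} deduced that increments on distinct edges of a down-right path are independent if the direction is nondecreasing along the path. For the CGM, Bates, Emrah, Martin, Sepp\"al\"ainen and Sorensen \cite{BEMSS} later represented the joint law on a finite grid by an inhomogeneous last-passage problem, and recovered a special case of Shen's theorem. Also for the CGM, Bates and Shen \cite{BS} pointed out that independence along a down-right path fails for the other orderings of the directions, and proved a negative association inequality.

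\subsection{Main results}

Write $\x\preceq\y$ if $x_1\le y_1$ and $x_2\ge y_2$. Orient each nearest-neighbor edge $\ea$ rightward or downward, from $\ea^-$ to $\ea^+$, and define the \textit{Busemann increment} $X^\rho_\ea=B^\rho_{\ea^-,\ea^+}$. A \textit{marked edge} is a pair $(\ea,\rho)$ with $\rho\in(0,\mu)$. Define a strict partial order on marked edges by
$$(\ea,\lambda)\prec(\eb,\rho)\quad\Longleftrightarrow\quad \ea^+\preceq\eb^-\ \text{ and }\ \lambda\le\rho.$$
Two marked edges are \textit{comparable} if one of them precedes the other. Let $\mathcal A^1,\dots,\mathcal A^K$ be arbitrary sets of marked edges, and put
$$\mathcal B^k=\{X^\rho_\ea:(\ea,\rho)\in\mathcal A^k\}.$$

\begin{theorem}\label{main}
In both models, $\sigma(\mathcal B^1),\dots,\sigma(\mathcal B^K)$ are mutually independent if and only if, for all $k\ne l$, every element of $\mathcal A^k$ is comparable with every element of $\mathcal A^l$.
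\end{theorem}

\begin{remark}
In particular, pairwise independent increments are mutually independent, as they would be in a Gaussian process.
\end{remark}

Theorem 2.1 of \cite{Shen} is the ``if'' part for singletons $\mathcal A^k$. In Theorem \ref{main}, each collection may fill a two-dimensional region and use a whole interval of directions on every edge. The ``only if'' part covers all pairs of edges. The delicate pairs are those that lie on no common down-right path, since one increment then affects the other through competing monotonicities. We detect their dependence from tail asymptotics.

The representation behind Theorem \ref{main} also gives the following inequality.

\begin{theorem}\label{neg}
Let $\eb_1,\dots,\eb_n$ be distinct edges of a down-right path. Let $\ea_1,\dots,\ea_k$ be edges such that $\ea_j^+\preceq\eb_i^-$ or $\eb_i^+\preceq\ea_j^-$ for each $i,j$. In both models, for all directions $\rho,\lambda_1,\dots,\lambda_k$ and all bounded coordinatewise nondecreasing functions $F,H$,
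$$\operatorname{Cov}\Big(F(X^\rho_{\eb_1},\dots,X^\rho_{\eb_n}),\,H(X^{\lambda_1}_{\ea_1},\dots,X^{\lambda_k}_{\ea_k})\Big)\le0.$$
\end{theorem}

For the CGM and $F$ of product form, this is \cite[Theorem 1.1]{BS}.

We turn to the application. Let $Q^{\rm ptl}_{\zero,N}$ be the quenched polymer measure on up-right paths from $\zero$ to the line $x_1+x_2=2N$, and define
$$p_N(k)=\E\big[Q^{\rm ptl}_{\zero,N}\{\text{the path ends at }(N+k,N-k)\}\big].$$

\begin{theorem}\label{mid}
There are positive constants $c,C$, depending only on $\mu$, such that for all $N\ge1$ and all integers $|k|\le N$,
$$cN^{-2/3}e^{-C|k|^3/N^2}\le p_N(k)\le CN^{-2/3}e^{-c|k|^3/N^2}.$$
In particular, after adjusting the constants, for all $0<\delta\le1$,
$$c\,(\delta\vee N^{-2/3})\le\sum_{|k|\le\delta N^{2/3}}p_N(k)\le C\,(\delta\vee N^{-2/3}).$$
\end{theorem}

Shen \cite{Shen}, improving on \cite{RSS}, proved the last upper bound with an extra factor $|\log(\delta\vee N^{-2/3})|^{10}$, and predicted that this factor is unnecessary. At zero temperature, estimates of this kind are obtained by averaging over translations and bounding the number of disjoint geodesics; see Basu and Bhatia \cite{BB}, Basu, Hoffman and Sly \cite{BHS}, and Agarwal and Basu \cite{AB}. We borrow the averaging. In place of the geodesic count we use a quantity that can only decrease when Markov kernels are composed, and we estimate it in two disjoint slabs.

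\begin{remark}
We do not treat the semi-discrete and continuous models of \cite{Shen}. The ``if'' part of Theorem \ref{main} passes to $B^\rho_{\x,\y}$ for distant $\x,\y$ by additivity, but the converse is proved only for nearest-neighbor increments.
\end{remark}

\subsection{Organization of the paper}

Section \ref{prelim} recalls the facts about a single direction and derives the queueing representation. Theorems \ref{main} and \ref{neg} are proved in Section \ref{pfmain}, for both models at once. Theorem \ref{mid} is proved in Section \ref{poly}, using two fluctuation estimates from the appendix.

\section{Preliminaries}\label{prelim}

Let $a\oplus b=\max(a,b)$ in the CGM and $a\oplus b=\log(e^a+e^b)$ in the polymer. Addition distributes over $\oplus$. Put
$$a^\oplus=0\oplus a,\qquad a\barwedge b=-\big((-a)\oplus(-b)\big).$$
Write $h^\rho(\x)=B^\rho_{\x,\zero}$, $I^\rho_\x=B^\rho_{\x,\x+\e_1}$ and $J^\rho_\x=B^\rho_{\x,\x+\e_2}$. Thus $X=I$ on horizontal edges and $X=-J$ on vertical edges. By definition, $I^\rho_\x$ and $J^\rho_\x$ are functions of $\{\omega_\z\}_{\z\ge\x}$, and $h^\rho$ solves
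\begin{equation}\label{rec}
h(\x)=\omega_\x+\big(h(\x+\e_1)\oplus h(\x+\e_2)\big).
\end{equation}
In terms of increments,
\begin{equation}\label{recIJ}
I_\x=\omega_\x+(I_{\x+\e_2}-J_{\x+\e_1})^\oplus,\qquad J_\x=\omega_\x+(J_{\x+\e_1}-I_{\x+\e_2})^\oplus.
\end{equation}
In particular $I_\x,J_\x\ge\omega_\x$. The \textit{dual weights} of the direction $\rho$ are
$$\wt\omega_\x=I^\rho_{\x+\e_2}\barwedge J^\rho_{\x+\e_1}.$$
(They are usually indexed by $\x+\one$.) We use two known results.

\begin{proposition}[Burke property \cite{BCS,Sep12}]\label{burke}
If $(U,V,W)\sim\nu_a\otimes\nu_b\otimes\nu_{a+b}$, then the triple $\big(W+(U-V)^\oplus,\ W+(V-U)^\oplus,\ U\barwedge V\big)$ has the same law.
\end{proposition}

\begin{proposition}[\cite{GRSY,Sep18,SS}]\label{onedir}
Fix $\rho$ and a bi-infinite down-right path $\Y$. The increments $X^\rho$ on the edges of $\Y$, the weights $\omega_\x$ with $\x$ strictly below $\Y$, and the dual weights $\wt\omega_\x$ with $\x$ on or above $\Y$ are all mutually independent. Moreover $I^\rho_\x\sim\nu_{\mu-\rho}$, $J^\rho_\x\sim\nu_\rho$ and $\wt\omega_\x\sim\nu_\mu$.
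\end{proposition}

Hence $\wt\omega$ is again an i.i.d.\ $\nu_\mu$ environment. We mark its Busemann functions with a tilde: $\wt h^\lambda,\wt I^\lambda,\wt J^\lambda,\wt X^\lambda$. Their increments on $\Y$ depend only on the dual weights on or above $\Y$. Therefore
\begin{equation}\label{three}
\{X^\rho_\ea\}_{\ea\in\Y},\qquad\{\wt X^\lambda_\ea\}_{\ea\in\Y,\,\lambda\in(0,\mu)},\qquad\{\omega_\x:\x\text{ strictly below }\Y\}\quad\text{are independent.}
\end{equation}

Call a down-right path \textit{admissible} if it begins with a horizontal ray and ends with a vertical ray. The \textit{corner path at $\vv$} is the boundary of the quadrant $\{\x\le\vv\}$. By \textit{reflection} we mean $(x_1,x_2)\mapsto(x_2,x_1)$. It preserves admissibility, reverses $\preceq$, changes the sign of every $X$, and replaces $\rho$ by $\mu-\rho$.

The next proposition recovers $B^\lambda$ from $B^\rho$ and $\wt B^\lambda$ by a queue that runs along any admissible path. Exchanging weights for dual weights is the mechanism of \cite{FS,Shen}. A related change of environment in Brownian last-passage percolation is the Busemann shear of Dauvergne and Vir\'ag \cite{DV}. The algebra below is a subtraction-free form of the classical Darboux transformation.

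\begin{proposition}\label{queue}
Fix $\lambda<\rho$. There are random variables $\{S_\x\}_{\x\in\Z^2}$ such that, almost surely, $\wt h^\lambda+S$ differs from $h^\lambda$ by a constant, and for all $\x$,
\begin{align}
I^\lambda_\x&=I^\rho_\x\barwedge S_\x,& S_{\x+\e_1}&=\wt I^\lambda_\x+(S_\x-I^\rho_\x)^\oplus,\label{H}\\
J^\lambda_\x&=J^\rho_\x+(\wt J^\lambda_\x-S_{\x+\e_2})^\oplus,& S_\x&=J^\rho_\x+(S_{\x+\e_2}-\wt J^\lambda_\x)^\oplus.\label{V}
\end{align}
If $\y$ lies on an admissible path, then $S_\y$ is a function of $X^\rho$ and $\wt X^\lambda$ on the edges before $\y$. It has law $\nu_{\rho-\lambda}$ and is independent of the increments $X^\lambda$ on those edges.
\end{proposition}

\begin{proof}
We construct a solution of \eqref{rec}, compute its law, and then identify it with $h^\lambda$.

Let $u=h^\rho$ and $g=\wt h^\lambda$. To the edge between $\x$ and $\x'=\x+\e_i$ attach $\phi(\x,\x')=g(\x)-u(\x')$. The definition of $\wt\omega$ says that $(-u(\x+\e_1))\oplus(-u(\x+\e_2))=-\wt\omega_\x-u(\x+\one)$. Since $g$ solves \eqref{rec} with the weights $\wt\omega$,
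\begin{align*}
\phi(\x,\x+\e_2)\oplus\phi(\x,\x+\e_1)&=g(\x)-\wt\omega_\x-u(\x+\one)\\
&=\phi(\x+\e_2,\x+\one)\oplus\phi(\x+\e_1,\x+\one).
\end{align*}
So the $\oplus$-sum of $\phi$ along a finite down-right path depends only on its endpoints.

The mean of $\nu_\theta$ is strictly decreasing in $\theta$. By the law of large numbers, for every edge, $k^{-1}\phi(\x-k\e_1,\x'-k\e_1)\to\E[\wt I^\lambda_\zero-I^\rho_\zero]<0$. Hence the $\oplus$-sum $\psi(\x)$ of $\phi$ over the horizontal ray to the left of $\x$ is finite. Clearly $\psi(\x+\e_1)=\psi(\x)\oplus\phi(\x,\x+\e_1)$. Comparing the two extreme paths from $\x+\e_2-k\e_1$ to $\x$ and letting $k\to\infty$ gives $\psi(\x)=\psi(\x+\e_2)\oplus\phi(\x,\x+\e_2)$. For $h=u+\psi$ these two identities read
\begin{equation}\label{darboux}
h(\x+\e_1)=(h(\x)-I^\rho_\x)\oplus g(\x),\qquad h(\x)=J^\rho_\x+\big(h(\x+\e_2)\oplus g(\x)\big).
\end{equation}
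It follows that
$$h(\x+\e_1)\oplus h(\x+\e_2)=(h(\x)-I^\rho_\x)\oplus(h(\x)-J^\rho_\x)=h(\x)-\omega_\x,$$
so $h$ solves \eqref{rec}. Put $S=h-g$. Rearranging \eqref{darboux} gives \eqref{H} and \eqref{V}, with the increments of $h$ in place of $I^\lambda$ and $J^\lambda$.

By construction,
$$S_\x=\bigoplus_{k\ge1}\Big(\sum_{l=1}^k\wt I^\lambda_{\x-l\e_1}-\sum_{l=1}^{k-1}I^\rho_{\x-l\e_1}\Big).$$
Start the recursion for $S$ in \eqref{H} at $\x-n\e_1$ from an independent variable $S'\sim\nu_{\rho-\lambda}$. By \eqref{three} and Proposition \ref{burke}, the value reached at $\x$ has law $\nu_{\rho-\lambda}$. This value is the $\oplus$-sum of the first $n$ terms above and of $S'+\sum_{l=1}^n(\wt I^\lambda_{\x-l\e_1}-I^\rho_{\x-l\e_1})$, so it converges to $S_\x$. Thus $S_\x\sim\nu_{\rho-\lambda}$.

Let $\Y$ be admissible. The formula for $S$ on its initial ray and the two recursions show that $S_\y$ is a function of $X^\rho$ and $\wt X^\lambda$ before $\y$. Starting arbitrarily far out on that ray, apply Proposition \ref{burke} edge by edge, to $(S,I^\rho,\wt I^\lambda)$ on horizontal edges and to $(S,\wt J^\lambda,J^\rho)$ on vertical ones. We find that $S_\y$ and the increments of $h$ before $\y$ are mutually independent, and that these increments have the marginal laws of $I^\lambda$ and $J^\lambda$. By \eqref{three} they are independent of the weights strictly below $\Y$.

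Take $\Y$ to be the corner path at $\vv$. By \eqref{recIJ}, the increments on $\Y$ and the weights strictly below it determine all increments in $\{\x\le\vv\}$. Since $\vv$ is arbitrary, the pair consisting of $\omega$ and the increments of $h$ has the same law as $(\omega,B^\lambda)$. But $B^\lambda$ is a measurable function of $\omega$. So the increments of $h$ equal $B^\lambda$ almost surely.
\end{proof}

We record the consequence that is used most often.

\begin{proposition}\label{sides}
Let $\ea$ be an edge of an admissible path $\Y$. If $\lambda<\rho$, then $X^\lambda_\ea$ is a function of $X^\rho$ and $\wt X^\lambda$ on $\ea$ and the edges of $\Y$ before $\ea$. If $\lambda>\rho$, the same holds with the edges after $\ea$. In both cases the function is nonincreasing in $X^\rho_\eb$ for each $\eb\ne\ea$.
\end{proposition}

\begin{proof}
Let $\lambda<\rho$. By \eqref{H} and \eqref{V}, $S_{\eb^+}$ is nonincreasing in $X^\rho_\eb$ and nondecreasing in $S_{\eb^-}$, while $X^\lambda_\ea$ is nondecreasing in $S_{\ea^-}$. The case $\lambda>\rho$ follows by reflection.
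\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

\subsection{Sufficiency}

\begin{proposition}\label{quad}
For every vertex $\vv$ and direction $\kappa$, the collections
$$\{X^\lambda_\ea:\ea^+\preceq\vv,\ \lambda\le\kappa\}\qquad\text{and}\qquad\{X^\lambda_\ea:\vv\preceq\ea^-,\ \lambda\ge\kappa\}$$
are independent of each other.
\end{proposition}

\begin{proof}
It suffices to consider edges within distance $n$ of $\vv$, and finite sets of directions $D^-\subset(0,\kappa]$ and $D^+\subset[\kappa,\mu)$. Let $\Y$ be the admissible path whose corners are $\vv+n\e_2$, $\vv$ and $\vv+n\e_1$. Let $\Y^-$ and $\Y^+$ be its parts before and after $\vv$.

We claim that the increments on $\Y^-$ with directions in $D^-$ are independent of the increments on $\Y^+$ with directions in $D^+$. We use induction on $|D^-|$, the empty case being trivial. Form the dual weights of $\rho=\max D^-$. By Proposition \ref{sides}, the two families are functions of
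$$\Big(X^\rho|_{\Y^-},\ \{\wt X^\lambda|_{\Y^-}\}_{\lambda\in D^-\setminus\{\rho\}}\Big)\qquad\text{and}\qquad\Big(X^\rho|_{\Y^+},\ \{\wt X^\lambda|_{\Y^+}\}_{\lambda\in D^+\setminus\{\rho\}}\Big),$$
respectively. These four entries are independent, by Proposition \ref{onedir}, \eqref{three}, and the induction hypothesis in the environment $\wt\omega$. This proves the claim.

By \eqref{recIJ}, the increments under consideration in the first collection are functions of those on $\Y^-$ and of the weights with $x_1<v_1$ and $v_2\le x_2<v_2+n$. Those in the second are functions of the increments on $\Y^+$ and of the weights with $v_1\le x_1<v_1+n$ and $x_2<v_2$. These two sets of vertices are disjoint and lie strictly below $\Y$. Their weights are therefore independent of each other and of all increments on $\Y$.
\end{proof}

Now assume the comparability condition of Theorem \ref{main}. The sets $\mathcal A^k$ are then disjoint, and we may take them finite. Join two elements of their union if they are not comparable. Each connected component of this graph lies in a single $\mathcal A^k$.

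If $t$ is comparable with two incomparable elements, then by transitivity it precedes both or follows both. So the components can be listed as $\mathcal C_1,\dots,\mathcal C_m$, with each element of $\mathcal C_i$ preceding each element of $\mathcal C_j$ for $i<j$. Fix $i<m$. Let $\kappa$ be the largest direction in $\mathcal C_1\cup\dots\cup\mathcal C_i$, and let $\vv$ be the least $\preceq$-upper bound of the endpoints $\ea^+$ in this union. Proposition \ref{quad} shows that the increments of this union are independent of those of $\mathcal C_{i+1}\cup\dots\cup\mathcal C_m$. Hence the components are mutually independent, and so are the $\sigma(\mathcal B^k)$.

\subsection{Necessity}

We must show that $X^\lambda_\ea$ and $X^\rho_\eb$ are dependent whenever $(\ea,\lambda)$ and $(\eb,\rho)$ are not comparable. The following test will be used when monotonicity alone does not decide.

\begin{proposition}\label{tail}
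Let $\zeta\sim\nu_\alpha$ be independent of $(M,T)$, and let $\E e^{\theta R}<\infty$ for some $\theta>\alpha$. If $V=(\zeta+M)\oplus R$ has law $\nu_\alpha$ and is independent of $T$, then $\E[e^{\alpha M}\mid T]=1$ almost surely.
\end{proposition}

\begin{proof}
Let $c_\alpha=1$ in the CGM and $c_\alpha=1/\Gamma(\alpha+1)$ in the polymer. Then $e^{\alpha s}\PP(\zeta>s)\le c_\alpha$ for all real $s$, with convergence to $c_\alpha$ as $s\to\infty$. Since $V\ge\zeta+M$, Fatou's lemma gives $\E e^{\alpha M}\le1$. By dominated convergence, for every Borel set $A$,
$$e^{\alpha s}\PP(\zeta+M>s,\ T\in A)\to c_\alpha\E[e^{\alpha M};T\in A].$$
For each $\varepsilon>0$ there is $C_\varepsilon$ with $\{V>s\}\subset\{\zeta+M>s-\varepsilon\}\cup\{R>s-C_\varepsilon\}$, and the last event has probability $o(e^{-\alpha s})$. So the same limit holds with $V$ in place of $\zeta+M$. By independence, that limit is $c_\alpha\PP(T\in A)$.
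\end{proof}

We first list the possible configurations. Let $\x\le\x'$ be the endpoints of $\ea$ and $\y\le\y'$ those of $\eb$. The relation $\ea^+\preceq\eb^-$ fails exactly when $y_1<x_1'$ or $x_2<y_2'$. The relation $\eb^+\preceq\ea^-$ fails exactly when $x_1<y_1'$ or $y_2<x_2'$. If both fail and $\ea\ne\eb$, each of the four combinations gives $\x+\one\le\y'$ or $\y+\one\le\x'$. After exchanging the two marked edges and reflecting if necessary, we are in one of three cases:
\begin{enumerate}
\item $\ea=\eb$ and $\lambda\le\rho$;
\item $\eb^+\preceq\ea^-$ and $\lambda<\rho$;
\item $\x+\one\le\vv$, where $\vv=\y'$; moreover $\lambda\le\rho$, and $\ea$ is horizontal if $\lambda=\rho$.
\end{enumerate}
In Cases 1 and 2, let $\Y$ be an admissible path through both edges. In Case 3, let $\Y$ be the corner path at $\vv$, which contains $\eb$.

For $\lambda<\rho$, Proposition \ref{queue} and \eqref{three} show that the following \textit{coordinates} are mutually independent:
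\begin{itemize}
\item the weights strictly below $\Y$;
\item the increments $I^\lambda,J^\lambda$ on the edges of $\Y$ before $\eb$, and the variable $S_{\eb^-}$;
\item the increments $I^\rho,J^\rho,\wt I^\lambda,\wt J^\lambda$ on $\eb$ and the later edges of $\Y$.
\end{itemize}
For $\lambda=\rho$ we omit $S$, $\wt I$ and $\wt J$. Put $T=X^\rho_\eb$, which is a coordinate up to sign.

Say that a function $\Phi$ of the coordinates \textit{decreases with $T$} if it is nonincreasing in $T$, and strictly decreasing in $T$ on some product of intervals of positive probability. Define \textit{increases with $T$} likewise. In either case, if $f$ is strictly monotone and $f(\Phi)$ is integrable, then $\E[f(\Phi)\mid T]$ is not almost surely constant. In particular $\Phi$ and $T$ are dependent.

\medskip\noindent\textbf{Case 1.} There is nothing to prove if $\lambda=\rho$. Otherwise $X^\lambda_\eb$ equals $T\barwedge S_{\eb^-}$ or $T-(\wt J^\lambda_\x-S_{\eb^-})^\oplus$, and both increase with $T$.

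\medskip\noindent\textbf{Case 2.} By \eqref{H} and \eqref{V}, $X^\lambda_\ea$ is nonincreasing in $T$, and strictly decreasing in the polymer. For the CGM, let $n$ be the number of edges of $\Y$ between $\eb^-$ and $\ea^-$. Restrict the coordinates on these edges to $(0,1)$, $S_{\eb^-}$ to $(n+1,n+2)$, and the coordinates on $\ea$ to $(2n+2,\infty)$. Then
$$S_{\ea^-}=S_{\eb^-}+\sum(\wt X^\lambda-X^\rho)<2n+2,$$
where the sum runs over the $n$ edges. Also $X^\lambda_\ea$ equals $S_{\ea^-}$ or $S_{\ea^-}-J^\rho_\x-\wt J^\lambda_\x$. So $X^\lambda_\ea$ decreases with $T$.

\medskip\noindent\textbf{Case 3.} Normalize by $h(\z)=B^\lambda_{\z,\eb^-}$, and put $g=h-S$ if $\lambda<\rho$. On $\Y$, up to and including $\eb^-$, the values of $h$ do not involve $T$. From $\eb^+$ on, they are nonincreasing in $T$, and strictly decreasing in the polymer. This is clear if $\lambda=\rho$. If $\lambda<\rho$, it holds because $S$ has this monotonicity, while $g$ equals $-S_{\eb^-}$ minus a sum of increments $\wt X^\lambda$ and so does not involve $T$. We claim that
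\begin{equation}\label{strict}
h(\z)\text{ decreases with $T$ for every }\z\le\vv-\e_2.
\end{equation}
By \eqref{rec}, $h(\z)$ is an $\oplus$-sum over up-right paths from $\z$ stopped on reaching $\Y$. Each term is the weight collected before stopping plus the value of $h$ at the stopping point. This gives monotonicity, and proves \eqref{strict} for the polymer.

For the CGM, restrict $S_{\eb^-}$ and $J^\rho_{\vv-\e_2}$ to $(K,K+1)$, and the finitely many other relevant coordinates to $(0,1)$. For large $K$, we have $S>1$ on the relevant part of $\Y$ from $\eb^-$ on, so $X^\lambda=X^\rho$ there. The maximum is attained by a path that stops on the vertical ray below $\vv$, where $h\ge K-1$. At such a point $h$ equals $-T$ plus terms free of $T$. This proves \eqref{strict}.

\smallskip\noindent\textit{Horizontal $\ea$.} Let $n=v_2-x_2\ge1$ and $\Omega_k=\sum_{l=0}^k\omega_{\x+l\e_2}$. Iterating \eqref{rec} up the column of $\x$ gives $I^\lambda_\x=(\zeta+M)\oplus R$, where
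\begin{gather*}
\zeta=I^\lambda_{\x+n\e_2},\qquad M=\Omega_{n-1}+h(\x'+n\e_2)-h(\x'),\\
R=\bigoplus_{k=0}^{n-1}\big(\Omega_k+h(\x'+k\e_2)-h(\x')\big).
\end{gather*}
We have $h(\x'+k\e_2)-h(\x')\le-\sum_{l<k}\omega_{\x'+l\e_2}$, and $\E e^{-\theta\omega_\zero}<\infty$ for all $\theta>0$. So $\E e^{\theta M}$ and $\E e^{\theta R}$ are finite for $0<\theta<\mu$. Let $\alpha=\mu-\lambda$.

Suppose that the edge carrying $\zeta$ is $\eb$. Then $\zeta\le T$, so $\E[e^{\alpha I^\lambda_\x};T\le1]<\infty$. Since $\E e^{\alpha I^\lambda_\x}=\infty$, the variables $I^\lambda_\x$ and $T$ are dependent.

Otherwise that edge comes before $\eb$. Then $\zeta$ is a coordinate that does not enter $M$, and $h(\x'+n\e_2)$ does not involve $T$. By \eqref{strict}, $M$ increases with $T$. Proposition \ref{tail} rules out independence.

\smallskip\noindent\textit{Vertical $\ea$.} Here $\lambda<\rho$. If $x_2'=v_2$, then $\x'$ lies on $\Y$, at or before $\eb^-$. So $J^\lambda_\x=h(\x)-h(\x')$ decreases with $T$ by \eqref{strict}.

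Suppose that $x_2'<v_2$. Let $n=v_1-x_1\ge1$, $\z=\x+n\e_1$ and $\Omega_k=\sum_{l=0}^k\omega_{\x+l\e_1}$. The edge from $\z+\e_2$ to $\z$ lies on $\Y$ after $\eb$. By \eqref{V},
$$h(\z)=J^\rho_\z+\Big(h(\z+\e_2)\oplus\big(g(\z+\e_2)+\wt J^\lambda_\z\big)\Big).$$
Iterating \eqref{rec} along the row of $\x$ gives $J^\lambda_\x=(\zeta+M)\oplus R$, where
\begin{gather*}
\zeta=\wt J^\lambda_\z,\qquad M=\Omega_{n-1}+J^\rho_\z+g(\z+\e_2)-h(\x'),\\
R=\big(\Omega_{n-1}+J^\rho_\z+h(\z+\e_2)-h(\x')\big)\oplus\bigoplus_{k=0}^{n-1}\big(\Omega_k+h(\x'+k\e_1)-h(\x')\big).
\end{gather*}
The variable $J^\rho_\z\sim\nu_\rho$ is independent of the weights in the columns to the left of $\z$. Bounding the differences of $h$ as before, we get $\E e^{\theta R}<\infty$ for $0<\theta<\rho$. The coordinate $\zeta\sim\nu_\lambda$ does not enter $M$, and $M$ increases with $T$ by \eqref{strict}. Proposition \ref{tail} with $\alpha=\lambda$ rules out independence. This completes the proof of Theorem \ref{main}.\qed

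\subsection{Proof of Theorem \ref{neg}}

List the $\eb_i$ in down-right order. Each $\ea_j$ lies in a rectangle with corners $\eb_i^+$ and $\eb_{i+1}^-$, or in a large rectangle with southeast corner $\eb_1^-$, or in one with northwest corner $\eb_n^+$. Let $\Y$ be an admissible path that contains the $\eb_i$ and the north and east sides of these rectangles.

For fixed weights, \eqref{recIJ} shows that each increment $X^\lambda$ in a rectangle is a nondecreasing function of the increments $X^\lambda$ on its north and east sides. Condition on all the variables in \eqref{three} except $X^\rho_{\eb_1},\dots,X^\rho_{\eb_n}$. By Proposition \ref{sides}, every $X^{\lambda_j}_{\ea_j}$ is then a nonincreasing function of these $n$ independent variables. The conditioning does not change the mean of $F$, so Harris' inequality gives the result.\qed

\section{The endpoint of the inverse-gamma polymer}\label{poly}

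From now on we consider only the polymer. The constants $c,C,c_0$ are positive and depend only on $\mu$, and $c,C$ may change from line to line.

\subsection{Comparison with Busemann functions}

Let $L_t=\{\x:x_1+x_2=t\}$ and call $\pos(\x)=(x_1-x_2)/2$ the \textit{position} of $\x$. We write $\gamma_t$ for the position of a path on $L_t$, and $L^R_t=\{\x\in L_t:|\pos(\x)|\le R\}$. Let $\hZ_{\y,\x}=Z_{\y,\x}e^{-\omega_\x}$. If $\y'\preceq\y$ lie on one level and $\x\preceq\x'$ on a higher level, then switching paths at their first meeting gives
\begin{equation}\label{TP}
\hZ_{\y',\x'}\hZ_{\y,\x}\le\hZ_{\y',\x}\hZ_{\y,\x'}.
\end{equation}

The semi-infinite polymer $\Pi^\rho_\y$ is the Markov chain from $\y$ that steps from $\x$ to $\x+\e_i$ with probability $\exp(\omega_\x-B^\rho_{\x,\x+\e_i})$. It visits $\x$ with probability $\hZ_{\y,\x}e^{h^\rho(\x)-h^\rho(\y)}$. Given $\omega$, we can run it from all vertices at once by choosing one step independently at each vertex. In this \textit{arrow coupling}, paths merge when they meet and never change order. The velocity of the direction $\boldsymbol\xi[\rho]$ is
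$$\vel(\rho)=\frac{\Psi_1(\rho)-\Psi_1(\mu-\rho)}{2(\Psi_1(\rho)+\Psi_1(\mu-\rho))}.$$
It is smooth, odd about $\mu/2$, and has a strictly negative derivative.

Let $\x\in L_t$. Multiplying \eqref{TP} by $e^{h^\rho(\x')}$ and summing over $\x'\succeq\x$ in $L_t$ gives the first of the bounds
\begin{equation}\label{comp}
\hZ_{\y',\x}\ge\hZ_{\y,\x}\,e^{h^\rho(\y')-h^\rho(\y)}\times
\begin{cases}\Pi^\rho_{\y'}\{\gamma_t\ge\pos(\x)\}&\text{if }\y'\preceq\y,\\
\Pi^\rho_{\y'}\{\gamma_t\le\pos(\x)\}&\text{if }\y\preceq\y'.\end{cases}
\end{equation}
The second follows by reflection.

Along a level, read from left to right, $h^\rho$ is a random walk whose steps have the form $J-I$. Let $\PP_0$ be the law of this walk for $\rho=\mu/2$, when it is symmetric. For $\rho=\mu/2-\sigma$, the law of a step $D$ has density
\begin{equation}\label{tilt}
e^{\sigma D-\Lambda(\sigma)},\qquad\text{where }\Lambda(\sigma)=\log\frac{\Gamma(\mu/2+\sigma)\Gamma(\mu/2-\sigma)}{\Gamma(\mu/2)^2},
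\end{equation}
with respect to the symmetric one. We have $c\sigma^2\le\Lambda(\sigma)\le C\sigma^2$ for $|\sigma|\le\mu/4$.

\subsection{Counting the endpoints}

For $s<t$ and a positive function $f$ on $L_s$, define a Markov kernel from $L_t$ down to $L_s$ by
$$P^f(\x,\y)=\frac{f(\y)\hZ_{\y,\x}}{\sum_{\y'\in L_s}f(\y')\hZ_{\y',\x}}.$$
Let $U\subset L_t$ be finite. The sum $\sum_\y\max_{\x\in U}P^f(\x,\y)$ plays the role of the number of distinct endpoints of geodesics from $U$.

Let $\x_+$ be the rightmost point of $U$, and let $\eta=\sum_{\pos(\y)>b}P^f(\x_+,\y)$. For $\x\in U$ and $\pos(\y')\le b<\pos(\y)$, \eqref{TP} gives $P^f(\x,\y)P^f(\x_+,\y')\le P^f(\x,\y')P^f(\x_+,\y)$. Summing over $\y'$ gives $(1-\eta)P^f(\x,\y)\le P^f(\x_+,\y)$. Therefore
\begin{equation}\label{leak}
\sum_{\pos(\y)>b}\max_{\x\in U}P^f(\x,\y)\le2\eta\qquad\text{if }\eta\le\tfrac12.
\end{equation}
The mirror image of this bound holds on the left.

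The next estimate is where independence across directions enters. It is essential that it is uniform in $f$.

\begin{proposition}\label{slab}
Let $t=s+N$, $1\le r\le c_0N^{1/3}$ and $R=rN^{2/3}$. For deterministic $f$, put $\NN^f=\sum_{\y\in L^R_s}\max_{\x\in L^R_t}P^f(\x,\y)$. Then for all $a>0$,
$$\PP(\NN^f>a)\le Cr^3/a+Ce^{-cr^3}.$$
\end{proposition}

\begin{proof}
Choose $\lambda=\mu/2-\varepsilon$ and $\rho=\mu/2+\varepsilon$ with $N\vel(\lambda)=4R$. Then $\varepsilon\le CR/N\le\mu/12$ if $c_0$ is small. Let $A$ be the event that
$$\Pi^\lambda_\y\{\gamma_t\ge R\}\ge\tfrac12\quad\text{and}\quad\Pi^\rho_\y\{\gamma_t\le-R\}\ge\tfrac12\qquad\text{for all }\y\in L^R_s.$$
By the arrow coupling, only the two extreme points $\y$ need to be checked. Proposition \ref{exit} and Markov's inequality give $\PP(A^c)\le Ce^{-cr^3}$.

Divide $L^R_s$ into at most $Cr^3$ intervals, each spanning at most $\varepsilon^{-2}$ steps. Let $V$ be one of them and let $\y\in V$. Define $H_\y(\y')=h^\lambda(\y')-h^\lambda(\y)$ for $\y'\preceq\y$, and $H_\y(\y')=h^\rho(\y')-h^\rho(\y)$ for $\y\preceq\y'$. On $A$, \eqref{comp} gives
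$$\max_{\x\in L^R_t}P^f(\x,\y)\le2w_\y,\qquad\text{where }w_\y=\frac{f(\y)}{\sum_{\y'\in V}f(\y')e^{H_\y(\y')}}.$$
The steps of $H_\y$ are independent by Theorem \ref{main}; the case proved in \cite{Shen} suffices here. Let $W$ be the walk with these steps that starts from $0$ at the left end of $V$, and let $W_{\rm end}$ be its final value. By \eqref{tilt}, its density with respect to $\PP_0$ is at most
$$e^{\varepsilon W(\y)-\varepsilon(W_{\rm end}-W(\y))}\le e^{3\varepsilon\max|W|}.$$
This bound does not depend on $\y$. Hence
$$\sum_{\y\in V}\E w_\y\le\E_0\bigg[e^{3\varepsilon\max|W|}\sum_{\y\in V}\frac{f(\y)e^{W(\y)}}{\sum_{\y'\in V}f(\y')e^{W(\y')}}\bigg]=\E_0e^{3\varepsilon\max|W|}\le8e^{\Lambda(3\varepsilon)/\varepsilon^2}\le C,$$
where we applied Doob's $L^2$ inequality to $e^{\pm3\varepsilon W/2}$. Thus $\E[\NN^f;A]\le Cr^3$, and Markov's inequality finishes the proof.
\end{proof}

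No choice of $r$ makes this tail bound integrable in $a$. Using it in two slabs squares it.

Rotate the point-to-line polymer by $180^\circ$, so that it runs from a root $\x\in L_{2N}$ down to $L_0$. With $F(\x)=\sum_{\y\in L_0}\hZ_{\y,\x}$, its endpoint has the quenched law $q(\x,\y)=\hZ_{\y,\x}/F(\x)$. The function $p_N$ is even, and $\E q(\x,\y)=p_N(\pos(\y)-\pos(\x))$. Put
$$U=L_{2N}^{N^{2/3}},\qquad\NN=\sum_{\y\in L_0}\max_{\x\in U}q(\x,\y).$$

\begin{proposition}\label{count}
We have $\E\NN^{4/3}\le C$ for all $N$.
\end{proposition}

\begin{proof}
Since $\NN\le|U|\le3N^{2/3}$, we may assume that $N$ is large, and it suffices to show that $\PP(\NN>a+4)\le Ca^{-3/2}$ for $1\le a\le3N^{2/3}$. Let $r=2a^{1/12}$ and $R=rN^{2/3}$. Then $r\le c_0N^{1/3}$.

We have $q=P_1P_2$, where $P_1$ is the kernel from $L_{2N}$ to $L_N$ with $f=F$, and $P_2$ is the kernel from $L_N$ to $L_0$ with $f=1$. Let $\NN_1$ and $\NN_2$ be the corresponding quantities from Proposition \ref{slab}. Because both kernels are stochastic,
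$$\sum_{\y\in L_0^R}\max_{\x\in U}\sum_{\z\in L_N^R}P_1(\x,\z)P_2(\z,\y)\le\min(\NN_1,\NN_2).$$
Consequently
$$\NN\le\min(\NN_1,\NN_2)+\sum_{\y\in L_0\setminus L_0^R}\max_{\x\in U}q(\x,\y)+\sum_{\z\in L_N\setminus L_N^R}\max_{\x\in U}P_1(\x,\z).$$
Apply Proposition \ref{TF} to the two extreme roots in $U$. By \eqref{leak}, the last two sums total at most $4$, outside an event of probability $Ce^{-cr^3}$.

Both $\NN_2$ and $F|_{L_N}$ depend only on the weights below $L_N$. The variables $\hZ_{\z,\x}$ with $\z\in L_N$ are independent of those weights. Conditioning on them and applying Proposition \ref{slab} twice, we obtain
$$\PP(\NN>a+4)\le\big(Cr^3/a+Ce^{-cr^3}\big)^2+Ce^{-cr^3}\le Ca^{-3/2}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{mid}}

By symmetry we assume $k\ge0$.

\medskip\noindent\textbf{Upper bound.} For $\x\in U$, let $\y(\x)\in L_0$ have position $\pos(\x)+k$, and put $\Sigma=\sum_{\x\in U}q(\x,\y(\x))$. Then $\E\Sigma=|U|\,p_N(k)$ and $\Sigma\le\NN$. So $p_N(k)\le CN^{-2/3}$ by Proposition \ref{count}.

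If $k\ge5N^{2/3}$, every $\y(\x)$ has position greater than $b=3k/4$. By \eqref{leak}, $\Sigma\le2\eta$ when $\eta\le1/2$. By Proposition \ref{TF}, $\E\eta\le Ce^{-ck^3/N^2}$. H\"older's inequality gives
$$\E\Sigma\le2\E\eta+(\E\NN^{4/3})^{3/4}(2\E\eta)^{1/4}\le Ce^{-ck^3/N^2}.$$

\noindent\textbf{Lower bound.} Let $R=\max(k,\lceil N^{2/3}\rceil)$ and $r=RN^{-2/3}$. We must show that $p_N(k)\ge cN^{-2/3}e^{-Cr^3}$. Assume first that $R\le c_1N$, with $c_1$ to be chosen.

We begin with the tail estimate
\begin{equation}\label{lowtail}
\tau:=\sum_{i\ge k}p_N(i)\ge ce^{-Cr^3},
\end{equation}
using a change of measure in the spirit of \cite{RSS,SS,Shen2}. Let $\x\in L_{2N}$ and $\y_*\in L_0$ have positions $0$ and $2R$. For $M\ge4$, choose $\rho=\mu/2+\varepsilon$ with $2N\vel(\rho)=-MR$. If $Mc_1$ is small, then $\varepsilon\le CMR/N\le\mu/4$. Define
$$A=\Big\{\Pi^\rho_{\y_*}\{\gamma_{2N}\le0\}\ge\tfrac12\Big\},\qquad A'=\Big\{\sum_{\y\in L_0^R}e^{h^\rho(\y)-h^\rho(\y_*)}\le1\Big\}.$$
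Proposition \ref{exit} gives $\PP(A^c)\le Ce^{-cM^3r^3}$. The event $A'$ involves $3R$ steps of the walk. Its $\PP_0$-probability is positive for each $R$, and is bounded below as $R\to\infty$ by Donsker's theorem. By \eqref{tilt} and the Cauchy--Schwarz inequality,
$$\PP(A')\ge\PP_0(A')^2e^{-6R\Lambda(\varepsilon)}\ge ce^{-CM^2r^3}.$$
These constants do not depend on $M$. Fix $M$ so large that $\PP(A^c)\le\PP(A')/2$ for all $r\ge1$, and then fix $c_1$. On $A\cap A'$, \eqref{comp} gives $\sum_{\y\in L_0^R}q(\x,\y)\le2q(\x,\y_*)$. So the endpoint lies outside $L_0^R$ with quenched probability at least $1/3$. Since $p_N$ is even, \eqref{lowtail} follows.

Next we pass from the tail to a single point. The rotated polymer is the Markov chain that steps from $\x$ to $\x-\e_i$ with probability $e^{\omega_{\x-\e_i}}F(\x-\e_i)/F(\x)$. Run it from all roots in $L_{2N}$ by the arrow coupling. Let $\Delta_j\in\Z$ be the final displacement of the path whose root has position $j$. Paths keep their order, so $\Delta_{j+1}\ge\Delta_j-1$.

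Let $m=KR$ with $K$ a large integer. Let $A_-$ be the event that the path from position $-m$ stays in $\{\pos<0\}$ and $\Delta_{-m}\ge k$. Let $A_+$ be the event that the path from position $m$ stays in $\{\pos>0\}$ and $\Delta_m\le k$. On $A_-\cap A_+$ we have $\Delta_j=k$ for some $|j|\le m$. The two events use disjoint sets of arrows. Writing $Q_\pm$ for the two quenched path measures, we get
$$(2m+1)\,p_N(k)\ge\E[Q_-(A_-)Q_+(A_+)].$$
Let $Q'_\pm$ be $Q_\pm$ conditioned on staying in its half-plane. These two measures depend on disjoint sets of weights, and $Q'_\pm(A_\pm)\ge Q_\pm(A_\pm)$. By Proposition \ref{TF}, the annealed probability of leaving the half-plane is at most $\beta=Ce^{-cK^3r^3}$. This also bounds the expected total variation distance between $Q_\pm$ and $Q'_\pm$. By \eqref{lowtail}, we can fix $K$ so that $\beta\le\tau/20$. Then
$$(2m+1)\,p_N(k)\ge(\tau-\beta)(\tfrac12-\beta)-2\beta\ge\tau/4,$$
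which is the required bound.

Finally, suppose that $R>c_1N$. Keeping one path shows that $\E\log\hZ_{\y,\x}\ge-CN$ for $\y\le\x$ with $\y\in L_0$ and $\x\in L_{2N}$. With $\theta=\min(1,\mu/2)$, we also have $\E\log F(\x)\le\theta^{-1}\log\big(4^N(\E e^{\theta\omega_\zero})^{2N}\big)\le CN$. By Jensen's inequality, $p_N(k)\ge e^{-CN}\ge e^{-Cr^3/c_1^3}$. This proves the first display of Theorem \ref{mid}, and the second follows by summing over $k$.\qed

\appendix
\section{Appendix: Transversal fluctuation estimates}

Estimates of the following type are known; see for example \cite{RSS}. We include proofs in order to have them in the form used above.

\subsection{The semi-infinite polymer}

The proof below is the moment generating function argument of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}.

\begin{proposition}\label{exit}
For $|\rho-\mu/2|\le\mu/4$, $n\ge1$ and $R\ge0$,
$$\E\,\Pi^\rho_\zero\{|\gamma_n-n\vel(\rho)|\ge R\}\le Ce^{-cR^3/n^2}.$$
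\end{proposition}

\begin{proof}
The event is empty for $R>n$, so by adjusting the constants we may assume $4\le R\le c_0n$. By reflection it suffices to treat $\{\gamma_n\le n\vel(\rho)-R\}$. Let $\vv\in L_n$ have position in $(n\vel(\rho)-R,\,n\vel(\rho)-R+1]$. Both of its coordinates are positive. On our event, the path reaches the north side of the rectangle $[\zero,\vv]$ before the east side.

Let $Z(s,t)$ be the partition function from $\zero$ to $\vv$ with independent $\nu_{\mu-s}$ weights on the north side, $\nu_t$ weights on the east side, and no weight at $\vv$. Couple these boundary weights monotonically in $s$ and $t$. Let $\pi(s,t)$ be the fraction of $Z(s,t)$ contributed by paths that finish along the north side. By Proposition \ref{onedir}, it is enough to bound $\E\pi(\rho,\rho)$.

Put $\varphi(s)=v_1\log\Gamma(\mu-s)-v_2\log\Gamma(s)$. Then
$$\E Z(s,t)^{t-s}=e^{\varphi(t)-\varphi(s)}.$$
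Indeed, $\log Z(s,t)$ is the sum of the north weights and the increments along the west side. The factor coming from the north weights tilts their law to $\nu_{\mu-t}$. Under the tilted law the west increments are i.i.d.\ $\nu_t$, and the identity follows.

Let $\theta=c'R/n\le1$ with $c'$ small. The fraction $\pi(s,t)$ increases with $s$, and its numerator does not depend on $t$. Hence
$$\pi(\rho,\rho)\le\pi(\rho+2\theta,\rho)^\theta\le\bigg(\frac{Z(\rho+2\theta,\rho+4\theta)}{Z(\rho+2\theta,\rho)}\bigg)^\theta.$$
The Cauchy--Schwarz inequality gives $2\log\E\pi(\rho,\rho)\le\varphi(\rho+4\theta)-2\varphi(\rho+2\theta)+\varphi(\rho)$. For $s\in[\rho,\rho+4\theta]$,
$$\varphi''(s)=\big(\Psi_1(s)+\Psi_1(\mu-s)\big)\big(\pos(\vv)-n\vel(s)\big)\le-cR.$$
So $\log\E\pi(\rho,\rho)\le-c\theta^2R$, as required.
\end{proof}

\subsection{The point-to-line polymer}

\begin{proposition}\label{TF}
For $N\ge1$ and $R\ge0$,
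$$\E\,Q^{\rm ptl}_{\zero,N}\Big\{\max_{t\le2N}|\gamma_t|\ge R\Big\}\le Ce^{-cR^3/N^2}.$$
\end{proposition}

\begin{proof}
Call a quantity \textit{small} if it is at most $Ce^{-cR^3/N^2}$. By reflection and adjustment of constants, it suffices to show that $\{\max_t\gamma_t>KR\}$ has small annealed probability, for some constant $K$ and all integers $N^{2/3}\le R\le c_0N$.

We first bound the endpoint. Extend the path by one uniformly chosen step. Its endpoint $\x$ on $L_n$, $n=2N+1$, then has probability proportional to $\hZ_{\zero,\x}$. Choose $\lambda=\mu/2-\varepsilon$ with $n\vel(\lambda)=R$, so that $\varepsilon\ge cR/N$. On $L_n$, consider
$$\min_{\pos(\x)\ge3R}h^\lambda(\x)-\max_{\pos(\x)\le2R}h^\lambda(\x).$$
This is the sum of $R+1$ steps of the walk and two copies of its all-time minimum. By \eqref{tilt}, a step satisfies $\E e^{-\varepsilon D}=e^{-\Lambda(\varepsilon)}$. So each minimum is below $-a$ with probability at most $e^{-\varepsilon a}$, and the sum of the steps is below $2a$ with probability at most $e^{2\varepsilon a-R\Lambda(\varepsilon)}$. Taking $a=R\Lambda(\varepsilon)/(3\varepsilon)$ shows that the displayed difference is negative with small probability. When it is nonnegative,
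$$Q^{\rm ptl}_{\zero,N}\{\gamma_n\ge3R\}\le\frac{\Pi^\lambda_\zero\{\gamma_n\ge3R\}}{\Pi^\lambda_\zero\{\gamma_n\le2R\}}.$$
By Proposition \ref{exit}, the numerator has small mean and the denominator is below $1/2$ with small probability. Hence $\E Q^{\rm ptl}_{\zero,N}\{\gamma_{2N}>4R\}$ is small.

Next we bound the whole path under $\Pi=\Pi^{\mu/2}$ by dyadic chaining, as in \cite{BSS}. Use the arrow coupling. Let $2N<2^m\le4N$, $R_l=2^{-l/3}R$ and $b_l=\sum_{i=1}^l(R_i+1)$. For each $1\le l\le m$ and each multiple $t\in[0,2^m)$ of $2^{m-l}$, take the path from the leftmost vertex of $L_t$ with position at least $b_{l-1}$. Require that its displacement after $2^{m-l}$ steps is at most $R_l$. By Proposition \ref{exit}, some requirement fails with probability at most $\sum_l2^lCe^{-c2^lR^3/N^2}$, which is small. If none fails, the ordering of paths and the binary expansion of $t$ show that the path from $\zero$ has $\gamma_t\le b_m\le K_1R$ for all $t\le2N$, with $K_1$ a constant.

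Finally, let $\y\in L_0$ have position $5R$, and let $A=\{\max_{t\le2N}\gamma_t>(K_1+5)R\}$. Let $\x\ge\zero$ and $\x'\ge\y$ lie on $L_{2N}$ with $\pos(\x)\le4R\le\pos(\x')$. Replacing two paths by their pointwise minimum and maximum preserves the product of their weights. So $Q_{\zero,\x}(A)\le Q_{\y,\x'}(A)$ by Holley's inequality. Given that it visits $\x'$, the path under $\Pi_\y$ has law $Q_{\y,\x'}$ up to that visit. Therefore
$$Q_{\zero,\x}(A)\,\Pi_\y\{\gamma_{2N}\ge4R\}\le\Pi_\y(A).$$
The right side has small mean, and $\Pi_\y\{\gamma_{2N}\ge4R\}<1/2$ has small probability. Neither depends on $\x$. Together with the endpoint bound, this shows that $\E Q^{\rm ptl}_{\zero,N}(A)$ is small.
\end{proof}

\end{document}
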